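# Polynomially many sums and products of a fractal set contain an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Regan, Shmerkin and Wang deduce Bourgain's discretised projection theorem from an expansion theorem: if $K$ supports a $\kappa$-Frostman measure, then $NK^{(N)}-NK^{(N)}$ has positive measure for some $N$. The best previous bound for $N$ is exponential in $1/\kappa$. We prove that a polynomial in $1/\kappa$ suffices, which is optimal up to the exponent. If the number of factors is unrestricted, $\kappa^{-7+o(1)}$ summands suffice.

## 1. Introduction

A *$(\kappa,C)$-measure* is a Borel probability measure $\mu$ on $\mathbb R$ with $\mu(B(x,r))\le Cr^\kappa$ for all $x\in\operatorname{spt}\mu$ and $r>0$. We write $MK$ for the $M$-fold sumset, $K^{(n)}$ for the $n$-fold product set, $z\cdot K$ for a dilate, and $\lambda$ for Lebesgue measure.

The central result of [OSW], from which the sum-product and projection theorems are derived there, is the following form of a theorem of Bourgain [Bo].

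**Expansion theorem** ([OSW, Theorem 1.1]). *For $0<\kappa<1$ and $C>0$ there is $N=N(\kappa,C)$ such that the support $K$ of any $(\kappa,C)$-measure on $[-C,C]$ satisfies $\lambda(NK^{(N)}-NK^{(N)})\gtrsim_{\kappa,C}1$.*

### Previous bounds

- The proof in [OSW], based on Edgar and Miller [EM], doubles the number of factors about $1/\kappa$ times. The resulting $N$ also depends on $C$.
- The best general bound I know is due to Orponen, de Saxcé and Shmerkin [OdSS]. They prove that a multiplicative convolution of $n=O(1/\kappa)$ such measures on $[1,2]$ has Fourier decay with exponent $\exp(-O(1/\kappa))$. Hence $MK^{(n)}$ contains an interval for $M=\exp(O(1/\kappa))$, which gives $N=\exp(O(1/\kappa))$. They also reach the optimal range $n>1/\kappa$, with no explicit bound on $M$.
- One can iterate the sharp projection theorem of Ren and Wang [RW] in the form $A\mapsto A+x\cdot A$. Each step gains about $\kappa/2$ in dimension and doubles the number of summands, so the cost is again exponential. The recent projection theorems of [OS, CSWZ] give faster growth for uniformly perfect measures, but a general Frostman measure is not uniformly perfect.

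### New results

**Theorem A.** *There is an absolute constant $C_0$ with the following property. Let $0<\kappa<1$ and $C>0$, and let $K_1,\dots,K_n$ be supports of $(\kappa,C)$-measures on $[-C,C]$. Suppose that either*

1. *$M\ge C_0\kappa^{-32}$ and $n\ge C_0\kappa^{-87}$, or*
2. *$M\ge C_0\kappa^{-7}\log^5(2/\kappa)$ and $n$ is sufficiently large in terms of $\kappa$ alone.*

*Then $M(K_1\cdots K_n)$ contains an interval of length at least $c(\kappa,C,n)>0$.*

**Corollary B.** *Let $N(\kappa)$ be the least $N$ for which the expansion theorem holds for every $C$. Then*
$$\kappa^{-1}\le N(\kappa)\le \lceil C_0\kappa^{-87}\rceil .$$

*Proof.* The upper bound is case 1 of Theorem A. The lower bound is a standard example, used also in [OdSS]. If $N<1/\kappa$, choose $\kappa<\sigma<1/N$. For rapidly increasing integers $q_i$, the set
$$E=\{x\in[0,1]:\operatorname{dist}(x,q_i^{-1}\mathbb Z)\le q_i^{-1/\sigma}\text{ for all }i\}$$
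has Hausdorff dimension $\sigma$ [Fa, Example 4.7]. So it carries a $(\kappa,C)$-measure for some $C$. But $NE^{(N)}-NE^{(N)}$ is covered by $O_N(q_i^N)$ intervals of length $q_i^{-1/\sigma}$, and is therefore null. ∎

Similarly, for $K=\exp E$ the set $MK^{(n)}$ is covered by $O_{M,n}(q_i^M)$ such intervals. So $M\ge1/\kappa$ is necessary in case 2, however large $n$ is.

**Corollary C.** *If $G$ is a Borel subgroup of $(\mathbb R_{>0},\times)$ with $\dim_H G>\kappa$, then every positive real is a sum of $O(\kappa^{-7}\log^5(2/\kappa))$ elements of $G$.*

*Proof.* By Frostman's lemma and case 2, $MG$ contains an interval. It is also invariant under multiplication by the dense subgroup $G$. ∎

The improvement is from exponential to polynomial dependence on $1/\kappa$. I have not optimised the exponents, and the exact order of $N(\kappa)$ remains open. Theorem A uses more factors than [OdSS], and it does not assert Fourier decay for the multiplicative convolution itself.

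### Method

A set of dimension $\kappa$ branches at roughly a proportion $\kappa$ of all dyadic scales. Multiplying it by a number of size $2^{-u}$ shifts these scales by $u$. A sum of about $1/\kappa$ random dilates therefore branches at nearly every scale (Section 4).

The main task is to produce a multiplier of any prescribed size from few monomials. A product of $1/\kappa$ differences would expand into $2^{1/\kappa}$ monomials. We use only two differences, together with a short integer polynomial evaluated near a high-order zero (Sections 2 and 3). Section 5 glues the scales together.

Croot and Hart [CH] combined such polynomials with geometric progressions in product sets to bound the cardinality of $h(AA)$ for finite $A$ with small product set. That idea is the starting point of Section 3. Here we must also prescribe the size of the multiplier, keep the degree polynomial, and allow unrelated factors.

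### Notation and quoted results

We write $\log$ for the base-2 logarithm and $e(x)=e^{2\pi ix}$. The cardinality of $X$ is $|X|$, and $|X|_\delta$ is the number of intervals $[i\delta,(i+1)\delta)$ meeting $X$. Implied constants are absolute unless a subscript indicates otherwise. We use three published results.

**(F1) Plünnecke–Ruzsa** [Pe]. Let $X,Y\subset\mathbb Z$ be finite and nonempty, with $|X+Y|\le\alpha|X|$. Then $|hY-hY|\le\alpha^{2h}|X|$ for all $h$. Moreover, some nonempty $X_0\subset X$ satisfies $|X_0+hY|\le\alpha^h|X_0|$ for all $h\geq 0$.

**(F2) Metric Ramsey theorem** [BLMN, MN]. Every finite metric space $X$ has a subset of size at least $|X|^{1/2}$ that is bi-Lipschitz equivalent to an ultrametric space, with absolutely bounded distortion.

**(F3) Tarry's problem** [Wo]. For each $j\ge1$ there are two tuples of integers, of the same length $O(j^2)$, whose power sums agree in degrees below $j$ and differ in degree $j$. This is needed only for case 2.

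## 2. Short polynomials with a zero of prescribed order

The *length* $\|P\|$ of a polynomial is the sum of the absolute values of its coefficients. It is submultiplicative. If $P=(x-1)^jG$ with $G(1)\ne0$, we say that $P$ has *order* $j$ and put $c(P)=G(1)$.

Fact (F3) gives an integer polynomial of order $j$ and length $O(j^2)$, but says nothing about its degree. The next lemma controls both. Its first two steps adapt the classical pigeonhole and test-polynomial arguments (see [BEK]).

**Lemma 2.1.** *For every $j\ge1$ there is $P\in\mathbb Z[x]$ of order exactly $j$, degree $O(j^7)$ and length $O(j^{10})$, with $|c(P)|^{1/j}=O(j^6)$.*

*Proof.* For bounded $j$ take $(x-1)^j$. So assume that $j$ is large.

*Step 1: a polynomial of order at least $j$.* Put $g=\lceil3j/2\rceil$. Let $\mathcal V$ consist of the integers $\lfloor e^{3i/(2g^2)}\rfloor$, where $i\in\mathbb Z$ and $100g^2\le e^{3i/(2g^2)}\le j^3$. Consecutive elements have ratio at least
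$$e^{3/(2g^2)}\bigl(1-1/(100g^2)\bigr)\ge e^{4/(3g^2)},$$
and $|\mathcal V|=(\tfrac32+o(1))j^2\ln j$.

As $E$ runs over the subsets of $\mathcal V$, the vector $\bigl(\sum_{v\in E}\binom vl\bigr)_{0\le l<j}$ takes at most
$$\prod_{l<j}\Bigl(1+|\mathcal V|\binom{j^3}{l}\Bigr)\le\exp\bigl((1+o(1))j^2\ln j\bigr)$$
values. Since $\frac32\ln2>1$, two subsets give the same vector. Subtracting gives a nonzero polynomial $R=\sum_{v\in\mathcal V}r_vx^v$, with $r_v\in\{0,\pm1\}$, of some order $h\ge j$.

*Step 2: $h\le3j$.* Define a polynomial $q$ of degree $2g-1$ by
$$q(\cos^2\theta)=\cos^2\theta\,\Bigl(\frac{\sin g\theta}{g\sin\theta}\Bigr)^4.$$
Then $q(1)=1$, and for $a>0$,
$$0\le q(e^{-a})\le \frac{e^{-a}}{g^4(1-e^{-a})^2}\le \frac1{g^4a^2}.$$
With $v_*=\deg R$, the spacing of $\mathcal V$ gives
$$\Bigl|\sum_v r_v\,q(v/v_*)\Bigr|\ge1-\sum_{i\ge1}\Bigl(\frac3{4i}\Bigr)^2>0.$$
This sum would vanish if $h>\deg q$. Hence $h\le2g-1\le3j$.

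Write $R=(x-1)^hG$. The quotient of $x^v$ on division by $(x-1)^h$ has nonnegative coefficients with sum $\binom vh$. Therefore, for an absolute constant $C_1$,
$$\|G\|\le j^3\binom{j^3}h\le j^3(ej^2)^{3j}\le(C_1j^6)^j.$$
If $h=j$, take $P=R$.

*Step 3: lowering the order.* Suppose $h>j$. Put $b=\lceil54C_1j^6\rceil$ and
$$F=\frac{1+x+\dots+x^{b-1}}b,\qquad H=\sum_{i=j}^h\binom hiF^i(1-F)^{h-i}.$$
By the binomial theorem, $1-H$ is divisible by $(x-1)^{h-j}$. Thus
$$P^*:=(x-1)^jGH=(x-1)^jG+RW$$
for some $W\in\mathbb Q[x]$ of degree $O(j^7)$. We have $\|H/F^j\|\le3^h\le27^j$ and $\|(x-1)^jF^j\|=(2/b)^j$. So $\|P^*\|\le1$.

Round the coefficients of $W$ to the nearest integers to get $W'$, and set $P=(x-1)^jG+RW'$. Since $h>j$, this polynomial has order $j$ and $c(P)=G(1)$. Its degree is $O(j^7)$, and
$$\|P\|\le1+\|R\|\,\|W-W'\|=O(j^{10}).\qquad∎$$

Call a pair of positive integers $(m,D)$ *$J$-admissible* if there is $B\ge1$ with the following property. For every integer $1\le j\le J$ and every real $\beta\in[B,2B]$, some $P\in\mathbb Z[x]$ of order $j$ satisfies
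$$\|P\|\le m,\qquad \deg P\le D,\qquad \beta^j\le|c(P)|\le3\beta^j.\tag{1}$$

**Lemma 2.2.** *There is a $J$-admissible pair with $m=O(J^{10})$ and $D=O(J^{14})$. There is also one with $m=O(J^2)$.*

*Proof.* Suppose that for each $j\le J$ we have $P_j\in\mathbb Z[x]$ of order $j$ with $1\le|c(P_j)|\le B_1^j$. Put $B=JB_1$. Given $j$ and $\beta$, the number $\beta|c(P_j)|^{-1/j}$ lies in $[J,2B]$. Let $p$ be its ceiling.

The polynomial $P(x)=P_j(x^p)$ has the same order and length as $P_j$, and degree at most $3B\deg P_j$. Also $|c(P)|=p^j|c(P_j)|$ lies between $\beta^j$ and $(1+1/J)^j\beta^j\le 3\beta^j$. Apply this to the polynomials from Lemma 2.1 for the first claim, and to those from (F3) for the second. ∎

## 3. Elements of every size

For the rest of the paper fix
$$s=\kappa/2,\qquad \ell=\log(2/s),\qquad J=\lceil2^{12}s^{-3}\rceil,$$
and a $J$-admissible pair $(m,D)$ with its number $B$. We regard $m,D,B$ as functions of $s$. Put
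$$n_0=\lceil2^{13}D^2s^{-3}\rceil,\qquad n=2n_0+4.$$
We will prove the conclusion of Theorem A for this $n$ and some $M=O(ms^{-1}\ell^5)$. "Large" means larger than a threshold depending only on $s$.

Call $A\subset[1,2]$ *$w_0$-rich* if, for every real $w\ge w_0$, it contains a $2^{-w}$-separated set of at least $2^{sw}$ points.

**Proposition 3.1.** *Let $w_0$ be large, let $A_1,\dots,A_{n-2}$ be $w_0$-rich, and put $Q=A_1\cdots A_{n-2}$. For every $u\ge128s^{-2}w_0$ there is $z\in2mQ-2mQ$ with $|z|\asymp2^{-u}$. The implied constants are absolute.*

We need three lemmas. The *scale set* of a finite $Z\subset\mathbb R$ is
$$\Sigma(Z)=\{t\in\mathbb R:2^{-t-1}<|a-b|\le2^{-t}\text{ for some }a,b\in Z\}.$$
If $Z$ is $2^{-w}$-separated and has diameter at most 1, then $\Sigma(Z)\subset(-1,w]$.

**Lemma 3.2.** $\lambda(\Sigma(Z))\ge\log|Z|$.

*Proof.* Fix $\theta\in[0,1)$. Let $t$ increase through $\theta+\mathbb Z$, and maintain a partition of $Z$ into parts of diameter at most $2^{-t}$, starting with one part. If $t\notin\Sigma(Z)$, the parts already have diameter at most $2^{-t-1}$. Otherwise bisect each part. The process ends with singletons, so $\log|Z|\le|\Sigma(Z)\cap(\theta+\mathbb Z)|$. Integrate over $\theta$. ∎

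**Lemma 3.3.** *Let $U\subset[w,2w]$ and $V,V'\subset\mathbb R$ be bounded measurable sets with*
$$\lambda(U)\min\{\lambda(V),\lambda(V')\}>8w^2.$$
*Then $V+V'+t\mathbb Z=\mathbb R$ for some $t\in U$.*

*Proof.* Let $f=1_V/\lambda(V)$, and let $\varepsilon_V(t)$ be the proportion of the circle $\mathbb R/t\mathbb Z$ missed by $V$. The periodisation $f_t(x)=t\sum_jf(x+jt)$ has Fourier coefficients $\hat f(p/t)$, has mean 1, and vanishes on the missed set. By Parseval applied to $f_t-1$,
$$\varepsilon_V(t)\le\sum_{p\ne0}|\hat f(p/t)|^2.$$
Substituting $\xi=p/t$ gives
$$\int_w^{2w}\varepsilon_V(t)\,dt\le\int\frac{|\hat f(\xi)|^2}{\xi^2}\sum_{1\le p\le2w|\xi|}p\;d\xi\le4w^2\|f\|_2^2=\frac{4w^2}{\lambda(V)}.$$
The same holds for $V'$. So some $t\in U$ has $\varepsilon_V(t)+\varepsilon_{V'}(t)<1$. For this $t$, the sets $V$ and $x-V'$ meet modulo $t$ for every $x$. ∎

The third lemma finds progressions in a sum of many unrelated sets. It is an asymmetric version of pigeonhole arguments in [CRS, CH].

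**Lemma 3.4.** *Let $X_1,\dots,X_{2n_0}$ be nonempty subsets of $\mathbb Z\cap[0,\Xi]$, and put $\alpha=(n_0\Xi+1)^{2/n_0}$. There is an index $l$ with the following property. For every nonempty $Y\subset X_l$ there are $y\in\mathbb Z$ and $Z\subset Y$, with $|Z|\ge\alpha^{-D(D+1)}|Y|$, such that*
$$y-vz-(D-v)z'\in X_1+\dots+X_{2n_0}\qquad(z,z'\in Z,\ 0\le v\le D).$$

*Proof.* Write $X_I=\sum_{i\in I}X_i$, with $X_\emptyset=\{0\}$. The average of $\log|X_I|$ over sets $I$ of size $k$ is 0 for $k=0$ and at most $\log(n_0\Xi+1)$ for $k=n_0$. So for some $k<n_0$ it increases by at most $\frac12\log\alpha$ from $k$ to $k+1$.

Choose disjoint $I,I',\{l\}$ uniformly at random with $|I|=|I'|=k$. The quantities $\log(|X_I+X_l|/|X_I|)$ and $\log(|X_{I'}+X_l|/|X_{I'}|)$ are nonnegative, and their sum has mean at most $\log\alpha$. Fix a choice for which both are at most $\log\alpha$. By (F1) there are nonempty $X\subset X_I$ and $X'\subset X_{I'}$ with
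$$|X+vX_l|\le\alpha^v|X|,\qquad |X'+vX_l|\le\alpha^v|X'|\qquad(v\ge0).$$

Let $(x,x')$ be uniform on $X\times X'$, and put $\sigma=x+x'$ and $h=\log(|X||X'|)$. Take copies $(x_v,x_v')$, $0\le v\le D$, of $(x,x')$ that are conditionally independent given $\sigma$. Let $z$ be uniform on $Y$ and independent of all these. Define
$$\Theta_v=(x_v+vz,\ x'_v+(D-v)z),\qquad \Theta=(\Theta_0,\dots,\Theta_D).$$

Let $\mathbf H$ denote Shannon entropy. We have $\mathbf H(\Theta_v)\le h+D\log\alpha$. The two coordinates of each $\Theta_v$ sum to the same variable $y=\sigma+Dz$, and $\mathbf H(y)\ge\mathbf H(\sigma)$. Hence
$$\mathbf H(\Theta)\le\mathbf H(y)+\sum_v\bigl(\mathbf H(\Theta_v)-\mathbf H(y)\bigr)\le(D+1)(h+D\log\alpha)-D\,\mathbf H(\sigma).$$
On the other hand, $(z,\Theta)$ carries the same information as $z$ together with all the pairs $(x_v,x_v')$. So
$$\mathbf H(z,\Theta)=\log|Y|+(D+1)h-D\,\mathbf H(\sigma).$$
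It follows that $\mathbf H(z\mid\Theta)\ge\log|Y|-D(D+1)\log\alpha$.

Thus some value $(o_v,o'_v)_v$ of $\Theta$ is compatible with a set $Z$ of at least $\alpha^{-D(D+1)}|Y|$ values of $z$. For $z,z'\in Z$ we have $o_v-vz\in X_I$ and $o_v'-(D-v)z'\in X_{I'}$, while $o_v+o_v'$ does not depend on $v$. Add these two elements and one fixed element from each remaining $X_i$. ∎

*Proof of Proposition 3.1.* Put $w_*=s^2u/128\ge w_0$ and $\tau=2^{-2u}$.

*Step 1: approximate geometric progressions.* Apply Lemma 3.4 to
$$X_i=\{\lfloor\tau^{-1}\ln a\rfloor:a\in A_i\}\quad(i\le2n_0),\qquad \Xi=2^{2u}.$$
Since $u$ is large, $n_0\Xi+1\le2^{3u}$. Hence $\alpha^{D(D+1)}\le2^{12uD^2/n_0}\le2^{sw_*/4}$.

Let $Y\subset X_l$ be the image of a $2^{-w_*}$-separated set of at least $2^{sw_*}$ points of $A_l$. Then $\tau\cdot Y$ is a $2^{-w_*-2}$-separated subset of $[0,1]$ of the same size. Take $y$ and $Z$ from the lemma. By pigeonholing, some $Z_1\subset\tau\cdot Z$ has diameter at most $1/D$ and $|Z_1|\ge|Z|/D\ge2^{sw_*/2}$.

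Exponentiate the conclusion of the lemma. For all $a,b\in Z_1$ we obtain elements $q_0,\dots,q_D\in A_1\cdots A_{2n_0}$ with
$$q_v=\rho_b\,e^{v(b-a)}+O_s(\tau),\qquad \rho_b=e^{\tau y-Db}.\tag{2}$$
The case $v=0$ of the lemma shows that $\rho_b\in[1,4^{n_0}]$. Since $Z_1$ has diameter at most $1/D$, all the $\rho_b$ are within a factor $e$ of one number $\rho\in[1,4^{n_0}]$.

*Step 2: decomposing $u$.* Let $U_0=\Sigma(Z_1)-\log B$. This set lies in $(-1-\log B,\,w_*+2]$ and has measure at least $sw_*/2$, by Lemma 3.2. As $w_*$ is large,
$$\lambda(U_0\cap[sw_*/8,w_*])\ge sw_*/4.$$
The intervals $[w,2w]$ with $w=2^{-i}w_*\ge sw_*/16$, $i\ge1$, cover $[sw_*/8,w_*]$ and have total length at most $w_*$. So for one of them, $U=U_0\cap[w,2w]$ has measure at least $sw/4$.

Let $V$ and $V'$ be the scale sets of $2^{-u/4}$-separated subsets of $A_{n-3}$ and $A_{n-2}$ of size at least $2^{su/4}$. They lie in $(-1,u/4]$ and have measure at least $su/4$. Since $(sw/4)(su/4)=8ww_*>8w^2$, Lemma 3.3 gives
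$$u+\log\rho=jt+t'+t'',\qquad j\in\mathbb Z,\ t\in U,\ t'\in V,\ t''\in V'.\tag{3}$$
Here $u/2\le jt\le u+2n_0+2\le2u$. Consequently $1\le j\le2u/w\le2^{12}s^{-3}\le J$.

*Step 3: constructing $z$.* Since $t\in U_0$, there are $a,b\in Z_1$ such that $r=|a-b|$ satisfies $\beta:=2^{-t}/r\in[B,2B]$. Take $P=\sum_vp_vx^v$ as in (1) for these $j$ and $\beta$. By (2),
$$\Bigl|\sum_vp_vq_v\Bigr|=\rho_b\,|c(P)|\,r^j\,(1+O_s(r))+O_s(\tau).$$
We have $|c(P)|r^j\in[2^{-jt},3\cdot2^{-jt}]$ and $r\le2^{-w}$. Also $\tau=2^{-2u}$, whereas $jt\le u+O_s(1)$. Both errors are therefore negligible for large $u$, and the left side is $\asymp\rho2^{-jt}$.

Choose $d'\in A_{n-3}-A_{n-3}$ and $d''\in A_{n-2}-A_{n-2}$ with $|d'|\asymp2^{-t'}$ and $|d''|\asymp2^{-t''}$. By (3), the number $z=d'd''\sum_vp_vq_v$ satisfies $|z|\asymp2^{-u}$. It expands into $2\|P\|\le 2m$ elements of $Q$ with each sign, so $z\in2mQ-2mQ$. ∎

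## 4. Almost full size at one scale

Let $T\subset\mathbb Z$ be finite and $\Lambda\ge1$. A *$(T,\Lambda)$-tree in $A$* is a map $a:\{\pm1\}^T\to A$ of the form
$$a(\omega)=a_0+\sum_{t\in T}\omega_t\,d_t(\omega),\qquad \Lambda^{-1}2^{-t}\le|d_t(\omega)|\le\Lambda2^{-t},$$
where $d_t$ depends only on the signs $\omega_{t'}$ with $t'<t$.

**Lemma 4.1.** *If $w$ is large and $A$ is $w$-rich, then $A$ contains a $(T,O(1))$-tree with $T\subset[0,w]$ and $|T|\gtrsim sw/\ell$.*

*Proof.* By (F2) there are a $2^{-w}$-separated set $Y\subset A$ with $|Y|\ge2^{sw/2}$ and an ultrametric $d$ on $Y$ such that
$$|x-y|\le d(x,y)\le b|x-y|,$$
where $b$ is an absolute integer constant. Truncate $d$ at 1, round it up to a power of 2, and enlarge $b$. We may then assume that its nonzero values are of the form $2^{-t}$ with $t\in\mathbb Z\cap[0,w]$.

The closed $d$-balls of radius $2^{-t}$, for $0\le t\le\lfloor w\rfloor+1$, form the levels of a rooted tree whose leaves are the points of $Y$. Points in different children of a level-$t$ ball are at Euclidean distance between $2^{-t}/b$ and $2^{-t}$. So each ball has at most $b+1$ children.

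We use a Sauer–Shelah type count, as in [PST]. A leaf *carries* only the empty set. A level-$t$ ball carries $T$ if one of its children does, and it carries $T\cup\{t\}$ if two of its children carry $T$. By induction, every ball $\mathcal B$ satisfies
$$\sum_{T\text{ carried by }\mathcal B}b^{|T|}\ge|\mathcal B|.$$
Indeed, a set $T$ carried by exactly $p\le b+1$ children contributes $pb^{|T|}$ to their sums. It contributes $b^{|T|}$ to the parent's sum if $p=1$, and $(1+b)b^{|T|}$ if $p\ge2$.

Let $T$ be a largest set carried by the root. Then
$$2^{sw/2}\le\bigl(eb(w+1)/|T|\bigr)^{|T|},$$
which gives $|T|\gtrsim sw/\ell$. Unwinding the definition gives a map $a:\{\pm1\}^T\to Y$ with $d(a(\omega),a(\omega'))=2^{-t}$ whenever $\omega$ and $\omega'$ first differ at $t$.

By freezing some coordinates, and losing a constant factor in $|T|$, we may assume that the elements of $T$ are at least $\log(4b)$ apart. Expand $a$ as a martingale in independent uniform signs. Then $2d_t$ is the difference between the conditional means for $\omega_t=1$ and $\omega_t=-1$, given the earlier signs. The two corresponding sets of values each have diameter at most $2^{-t}/(4b)$, and distances between them lie in $[2^{-t}/b,2^{-t}]$. Hence $2^{-t}/(4b)\le|d_t|\le2^{-t}$. ∎

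**Lemma 4.2.** *Let $\Lambda$ and $L$ be positive integers, and suppose that $B_i\subset\mathbb R$ contains a $(T_i,\Lambda)$-tree for $1\le i\le r$. Let $E$ be the set of $t\in\{1,\dots,L\}$ lying in fewer than $\Lambda^2$ of the $T_i$. Then*
$$|B_1+\dots+B_r|_{2^{-L}}\ge2^L(32\Lambda)^{-|E|-1}.$$

*Proof.* We choose signs in all the trees together, in increasing order of the level $t$. When level $t$ is reached, its increments $d_{i,t}$ are already determined.

Given a target $y$, choose the signs at level $t$ one at a time, always moving the remainder $y-\sum_i\omega_{i,t}d_{i,t}$ in the direction of zero. While its absolute value exceeds $\Lambda2^{-t}$, each step reduces it by at least $2^{-t}/\Lambda$. Once it is at most $\Lambda2^{-t}$, it stays so. The final remainder is therefore at most $\Lambda2^{-t}$ in each of two cases:

- $y=0$;
- $|y|\le2\Lambda2^{-t}$ and $t\in\{1,\dots,L\}\setminus E$.

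Split $\{1,\dots,L\}\setminus E$ into maximal runs $[t_1,t_2]$ of consecutive integers. There are at most $|E|+1$ runs. Assign to each run a target
$$y\in[-2^{-t_1},2^{-t_1}]\cap8\Lambda2^{-t_2}\mathbb Z.$$
Passing the remainder from each level to the next, we make the run contribute $y$ with error at most $\Lambda2^{-t_2}$. At every level outside the runs, use the target 0. Break all ties by a fixed rule.

Suppose two assignments first differ on the run $[t_1,t_2]$. Their contributions before $t_1$ agree, and their contributions on this run differ by at least $6\Lambda2^{-t_2}$. A later run starting at $t$, or a later single level $t$, contributes at most $2\Lambda2^{-t}$ in absolute value. So all later levels contribute at most $2\Lambda2^{-t_2}$ to each sum. The two resulting points of $B_1+\dots+B_r$ are thus at least $2\Lambda2^{-t_2}>2^{-L}$ apart.

A run of $k$ levels has at least $2^k/(16\Lambda)$ possible targets. Hence there are at least $2^{L-|E|}(16\Lambda)^{-|E|-1}$ assignments. ∎

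**Proposition 4.3.** *There are $\gamma\asymp s^3$, with $\gamma\le 1/2$, and $M_1=O(ms^{-1}\ell^4)$ such that the following holds. Let $L$ be a large integer and $\delta=2^{-L}$. If the sets $A_{il}$, for $i\le M_1$ and $l\le n-1$, are $\gamma L$-rich, then*
$$\Bigl|\sum_{i=1}^{M_1}\prod_{l=1}^{n-1}A_{il}\Bigr|_\delta\ge\delta^{-1+s/10}.$$

*Proof.* Let $\eta=cs$, where $c$ is a small absolute constant, and put $\gamma=s^2\eta/256$.

*Step 1: one product set.* Let $Q=A_1\cdots A_{n-1}$ be a product of $\gamma L$-rich sets. We claim that
$$|hQ-hQ|_\delta\ge\delta^{-1+s/40}\tag{4}$$
for some $h=O(ms^{-1}\ell^3)$ depending only on $s$.

Let $W$ run over the $O(\ell)$ powers of two in $[\eta L,L]$. The windows $(W,2W]$ cover $(2\eta L,L]$. For each $W$, Lemma 4.1 gives a $(T,O(1))$-tree in $A_{n-1}$ with $T\subset[0,W/2]$ and $|T|\gtrsim sW/\ell$.

For each integer $u\in(W/2,2W]$, Proposition 3.1 applied to $A_1,\dots,A_{n-2}$ gives a number $z_u$ with $|z_u|\asymp2^{-u}$. The set $z_u\cdot A_{n-1}$ lies in $2mQ-2mQ$. It contains a $(T+u,\Lambda)$-tree, where $\Lambda$ is an absolute integer constant.

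Choose $u$ uniformly at random. Each integer $t\in(W,2W]$ then lies in $T+u$ with probability at least $|T|/(2W)\geq p$, where $p\asymp s/\ell$. Draw $\Lambda^2$ batches, each of $\lceil p^{-1}\ln(\Lambda^2/\eta)\rceil$ independent values of $u$. The probability that some batch misses $t$ is at most $\eta$.

Doing this for every window gives $O(s^{-1}\ell^3)$ trees. For some outcome, the set $E$ in Lemma 4.2 has at most $3\eta L$ elements. If $c$ is small enough, that lemma gives (4).

*Step 2: different product sets.* Put $Q_i=\prod_lA_{il}$, $S_0=\{0\}$ and $S_i=S_{i-1}+Q_i$. Write $|S_i|_\delta=\delta^{-1+\varepsilon_i}$, so that $\varepsilon_0=1$. Rounding to $\delta\mathbb Z$ and applying (F1) and (4) gives
$$\delta^{-1+s/40}\le|hQ_i-hQ_i|_\delta\le O_s(1)\Bigl(\frac{|S_i|_\delta}{|S_{i-1}|_\delta}\Bigr)^{2h}|S_{i-1}|_\delta.$$
For large $L$ the constant is at most $\delta^{-s/40}$. Taking logarithms,
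$$\varepsilon_i-\frac s{20}\le\Bigl(1-\frac1{2h}\Bigr)\Bigl(\varepsilon_{i-1}-\frac s{20}\Bigr).$$
Thus $\varepsilon_{M_1}\le s/10$ for $M_1=\lceil2h\ln(20/s)\rceil$. ∎

## 5. From one scale to an interval

Consider the polynomial
$$\Phi(\mathbf a)=\sum_{k=1}^3x_k\sum_{i=1}^{M_1}\prod_{l=1}^{n-1}a_{kil},\qquad \mathbf a=\bigl((x_k),(a_{kil})\bigr).$$
Say that the coordinate $a_{kil}$ has *type* $l$, and that $x_k$ has type $n$. If every coordinate of type $l$ lies in $K_l$, then $\Phi(\mathbf a)\in3M_1(K_1\cdots K_n)$.

**Lemma 5.1.** *Let $L$ be a large integer and $\delta=2^{-L}$. Assign a $\gamma L$-rich set to each coordinate. Then there is a random vector $\mathbf a$, taking finitely many values and with each coordinate in its assigned set, such that*
$$\int_{\delta^{-1/2}\le|\xi|\le\delta^{-1}}\bigl|\mathbb E\,e(\xi\Phi(\mathbf a))\bigr|\,d\xi\le\delta^{s/20}.$$

*Proof.* Put $S_k=\sum_i\prod_la_{kil}$. By Proposition 4.3, we can choose the three blocks of variables independently so that each $S_k$ is uniform on a $\delta$-separated subset of $[0,M_12^n]$ of size at least $\frac12\delta^{-1+s/10}$. Let $f_k(\xi)=\mathbb E\,e(\xi S_k)$.

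For $\delta$-separated frequencies $y$ we have
$$\int_{|\xi|\le3/\delta}\Bigl|\sum_yc_ye(\xi y)\Bigr|^2d\xi\lesssim\delta^{-1}\sum_y|c_y|^2,$$
as one sees by inserting the weight $e^{-\pi\delta^2\xi^2}$ and expanding the square. Hence
$$\int_{|\xi|\le3/\delta}\bigl(|f_k|^2+|f_k'|^2\bigr)\,d\xi\lesssim_s\delta^{-s/10}.\tag{5}$$

Fix $x_1$ and $x_2$ arbitrarily in their sets. Let $x_3$ be independent of the blocks and uniform on a $\delta^{1/2}$-separated subset of its set of size at least $\delta^{-s/2}$. For $\delta^{-1/2}\le|\xi|\le\delta^{-1}$, the possible values of $x_3\xi$ are 1-separated and lie in $[-2/\delta,2/\delta]$. Combining (5) with the inequality $|f(y)|^2\lesssim\int_{y-1/2}^{y+1/2}(|f|^2+|f'|^2)$ gives
$$\mathbb E|f_3(x_3\xi)|\lesssim_s\bigl(\delta^{s/2}\delta^{-s/10}\bigr)^{1/2}=\delta^{s/5}.$$
By (5) and Cauchy–Schwarz,
$$\int_{|\xi|\le1/\delta}|f_1(x_1\xi)f_2(x_2\xi)|\,d\xi\lesssim_s\delta^{-s/10}.$$
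The integral in the statement is therefore $O_s(\delta^{s/10})$, which is at most $\delta^{s/20}$ for large $L$. ∎

*Proof of Theorem A.*

*Step 1: normalisation.* A $(\kappa,C)$-measure gives mass at most $2Cr^\kappa$ to any interval of length $r$. So it gives mass $\gtrsim_{\kappa,C}1$ to some interval $\pm[2^i,2^{i+1}]$ with $|i|\lesssim_{\kappa,C}1$. After restricting, normalising and dilating each measure, we may assume that $K_l\subset[1,2]$ supports a probability measure $\mu_l$ with
$$\mu_l(I)\le C'\lambda(I)^\kappa$$
for all intervals $I$, where $C'=C'(\kappa,C)$. Additional factors and summands can be frozen at fixed values. It therefore suffices to treat $n=2n_0+4$ and one suitable value of $M$.

*Step 2: subsets that are rich everywhere.* Start with $K_l\cap[1,2)$. In successive rounds, delete every half-open dyadic interval $I\subset[1,2)$ in which the remaining set has mass less than $\lambda(I)^2/4$. Let $F_l$ be the set that survives all rounds.

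The total mass deleted is at most $\sum_I\lambda(I)^2/4=1/2$, so $F_l$ is nonempty. A dyadic interval $I\subset[1,2)$ that meets $F_l$ was never deleted, so $\mu_l(F_l\cap I)\ge\lambda(I)^2/4$.

If such an $I$ has length $2^{-i}$, a maximal $2^{-w}$-separated subset of $F_l\cap I$ has at least $2^{2sw-2i}/(8C')$ points. Therefore
$$F_l\cap I\text{ is }(3i/s)\text{-rich whenever }i\ge\log(8C').\tag{6}$$

*Step 3: successive refinement.* Fix a large integer $L_0\ge\log(8C')$, and put
$$L_k=2^kL_0,\qquad \delta_k=2^{-L_k},\qquad \Omega_k=\{\xi:\delta_k^{-1/2}\le|\xi|\le\delta_k^{-1}\}.$$
Let $k_0=\lceil\log(9/(s\gamma))\rceil=O(\ell)$. We construct finitely valued random vectors $\mathbf a_k$ whose coordinates of type $l$ lie in $F_l$.

For $0\le k<k_0$, take any constant vector of this kind. For $k\ge k_0$, condition on $\mathbf a_{k-k_0}$. To each coordinate of type $l$ assign the set $F_l\cap I$, where $I$ is the dyadic interval of length $\delta_{k-k_0}^3$ containing that coordinate of $\mathbf a_{k-k_0}$. By (6), these sets are $(9L_{k-k_0}/s)$-rich, and hence $\gamma L_k$-rich. Choose the conditional law of $\mathbf a_k$ using Lemma 5.1. Averaging over $\mathbf a_{k-k_0}$ gives
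$$\int_{\Omega_k}|\mathbb E\,e(\xi\Phi(\mathbf a_k))|\,d\xi\le\delta_k^{s/20}\qquad(k\ge k_0).\tag{7}$$

This produces one chain for each residue $r$ modulo $k_0$, and we take the chains to be independent. The dyadic intervals in a chain are nested, so the chain converges to a random vector $\mathbf b_r$. Its coordinates of type $l$ lie in the compact set $K_l$. Moreover, $\|\mathbf b_r-\mathbf a_k\|_\infty\le\delta_k^3$ whenever $k\equiv r\pmod{k_0}$.

The polynomial $\Phi$ is $O_s(1)$-Lipschitz when all its variables lie in $[1,2]$. So replacing $\mathbf a_k$ by $\mathbf b_r$ changes the integral in (7) by $O_s(\delta_k)$.

*Step 4: conclusion.* Let $\Psi=\sum_{r=0}^{k_0-1}\Phi(\mathbf b_r)$. It takes values in the compact set $M(K_1\cdots K_n)$, where
$$M=3k_0M_1=O(ms^{-1}\ell^5).$$
By independence, $\phi(\xi)=\mathbb E\,e(\xi\Psi)$ is a product of $k_0$ factors of modulus at most 1. On $\Omega_k$ we use the factor with $r\equiv k$ and obtain
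$$\int_{\Omega_k}|\phi|\lesssim_s\delta_k^{s/20}\qquad(k\ge k_0).$$
These sets $\Omega_k$ cover $\{|\xi|\ge\delta_{k_0}^{-1/2}\}$. Hence
$$\int_{\mathbb R}(1+|\xi|^{s/40})\,|\phi(\xi)|\,d\xi\lesssim_{\kappa,C}1.$$

By Fourier inversion, $\Psi$ has a density that is Hölder continuous with exponent $s/40$ and constant $O_{\kappa,C}(1)$. This density is supported in $[0,M2^n]$, so somewhere it is at least $(M2^n)^{-1}$. It is therefore positive on an interval of length $\gtrsim_{\kappa,C}1$, and this interval lies in $M(K_1\cdots K_n)$.

It remains to insert the parameters. We have $J=O(\kappa^{-3})$ and $n=O(D^2\kappa^{-3})$. The first pair in Lemma 2.2 has $m=O(\kappa^{-30})$ and $D=O(\kappa^{-42})$. This gives
$$M=O(\kappa^{-31}\ell^5)=O(\kappa^{-32}),\qquad n=O(\kappa^{-87}),$$
which is case 1. The second pair has $m=O(\kappa^{-6})$. This gives $M=O(\kappa^{-7}\ell^5)$, with $n$ depending only on $\kappa$, which is case 2. ∎
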